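# A short proof of the existence of hylomorphic vortices for the Klein–Gordon–Maxwell equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benci and Fortunato showed that the Klein–Gordon–Maxwell equations with a nonnegative potential have three-dimensional vortex solutions of every winding number when the coupling is small. We give a short, self-contained proof, with no growth condition on the potential. We keep the momentum of the matter field as an independent unknown, subtract a bounded function of the charge from the energy, and take a weak limit of a minimizing sequence. The reduced functional, the natural constraint on the magnetic potential and the Palais–Smale sequences of earlier proofs are not needed.

## 1. Introduction

### The theorem

Let $(r,\theta,x_3)$ be cylindrical coordinates on $\mathbb R^3$, so that $\nabla\theta=(-x_2,x_1,0)/r^2$. A function is *axisymmetric* if it depends only on $(r,x_3)$. Given a winding number $\ell\in\mathbb Z$ and a coupling constant $q\ge0$, write
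$$K=\ell\nabla\theta-qA,\qquad \Omega=\omega-q\phi .$$
For a matter field $u(x)e^{i(\ell\theta-\omega t)}$ and static potentials $(\phi,A)$, the Klein–Gordon–Maxwell equations are
$$-\Delta u+(|K|^2-\Omega^2)u+W'(u)=0,\tag{1}$$
$$-\Delta\phi=q\,\Omega u^2,\tag{2}$$
$$\nabla\times(\nabla\times A)=qKu^2 .\tag{3}$$
The energy of a solution is
$$\frac12\int\Big(|\nabla u|^2+(|K|^2+\Omega^2)u^2+|\nabla\phi|^2+|\nabla\times A|^2\Big)+\int W(u).$$

We assume the following, with $m>0$.

**(H)** $W\in C^1([0,\infty))$, $W\ge0$, $W(0)=0$, $\lim_{s\downarrow0}W'(s)/s=m^2$, and $W(s_0)<\frac12m^2s_0^2$ for some $s_0>0$.

**Theorem.** *Assume (H), and fix $\mu\in(0,m)$ with $W(s_0)<\frac12\mu^2s_0^2$. There is $q_*>0$ such that, for every $\ell\in\mathbb Z$ and every*
$$0\le q\le \frac{q_*}{1+|\ell|},$$
*the system (1)–(3) has a finite energy solution $(u,\omega,\phi,A)$, in the sense of distributions on $\mathbb R^3$, with the following properties.*

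- *$u\in H^1(\mathbb R^3)$, $u\ge0$, $u\ne0$, and $0<\omega\le\mu$.*
- *$u$ and $\phi$ are axisymmetric, and $A=a(r,x_3)\nabla\theta$.*
- *$\phi\neq0$ if and only if $q>0$, and $A\ne0$ if and only if $q\ell\ne0$.*

This contains the main theorem of Benci and Fortunato [1, Theorem 3], whose hypotheses are (H) together with $W\in C^2$. Their sign convention for $\nabla\theta$ is opposite to ours, which only replaces $(\ell,a)$ by $(-\ell,-a)$.

### Previous work

The theorem is due to Benci and Fortunato [1, 2]. The journal paper [2] adds a subcritical growth bound on $|W'(s)-m^2s|$; see [3, §1], and also the survey [4]. For the uncoupled case $q=0$, see [5, 6].

Mugnai and Rinaldi [3] use the framework of [2] to treat any given $q$, under a quantitative condition on $W$ that depends on $q$ and $\ell$. D'Avenia, Mederski and Pomponio [7] find vortex ground states for Klein–Gordon–Maxwell–Proca type systems, again through a reduced functional and Palais–Smale sequences. For non-spinning solutions, Benci and Fortunato [8] prove existence and stability by an abstract compactness theory based on splitting properties of the energy and the charge.

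The simplest earlier proof of the vortex theorem that I know of is that of [1, 2]. Its main steps are these.

1. Solve (2) for $\phi$ in terms of $u$. Show that this nonlinear solution map is $C^1$, differentiate the reduced functional, and relate critical points at fixed charge to those of the action.
2. Restrict $A$ to a space of azimuthal fields, and show that this constraint is natural.
3. Turn a minimizing sequence into a Palais–Smale sequence, first in the constrained space and then in the whole space.
4. Bound this sequence in a weighted Sobolev space, and find a nonzero weak limit by the Esteban–Lions compactness theorem.
5. Remove the singularity on the axis.

### What is new

The contribution of this note is the proof. We treat $p=\Omega u$ as an independent unknown. Gauss's law becomes $-\Delta\phi=qup$, and the charge becomes $\sigma=\int up$. Apart from $\int W(u)$, the energy $E$ is then a sum of squares and a polynomial of degree four in $(u,p,A)$. We take a minimizing sequence for $E-g(\sigma)$, where $g$ is bounded and $0<g'\le\mu$.

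This removes items 1–3 above and reduces item 4 to Rellich's theorem.

- There is no nonlinear solution map and no charge constraint. The frequency is a value of $g'$, so it lies in $(0,\mu]$ automatically.
- Expanding the polynomial shows that weak limits of minimizing sequences satisfy the equations. We need neither Ekeland's principle nor a splitting lemma, and we need not know whether the infimum is attained.
- The field $A$ is unconstrained. Its form follows afterwards from uniqueness for a linear equation.

The proof never uses Fréchet differentiability of $\int W(u)$, which can fail under the hypotheses of [1]. The truncation in [1, §3.1] bounds $W'$ only from above, while $W'$ may have arbitrarily deep, narrow negative spikes. Our proof covers such potentials. It also gives $\omega<m$, and a range of couplings of order $1/(1+|\ell|)$, at no extra cost.

Several ingredients have precedents. Working in phase space with a penalization in place of a charge constraint is in the spirit of [8], where $E/|\sigma|+\delta E$ is minimized. Perturbing a minimizing sequence by a fixed compactly supported function is an idea of Brezis and Lieb [9]. Localization to a unit cube is a standard argument of Lieb and Lions [10, 11]. The toroidal trial function, the truncation of $W$ and the cutoff at the axis are adapted from [1]. No result of these papers is used below.

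### Notation and tools

Integrals are over $\mathbb R^3$ unless indicated, and $\|\cdot\|_s$ is the $L^s$ norm. Let
$$\mathcal D=\{f\in L^6:\nabla f\in L^2\}.$$
This is a Hilbert space with norm $\|\nabla f\|_2$, and $C_c^\infty$ is dense in it. By the Sobolev inequality and the Riesz representation theorem, for each $\rho\in L^{6/5}$ the equation $-\Delta f=\rho$ has a unique solution $f\in\mathcal D$. It satisfies $\|\nabla f\|_2\le C\|\rho\|_{6/5}$, and the equation can be tested with any element of $\mathcal D$.

Beyond this we use only the Sobolev and Rellich embedding theorems and elementary facts about weak derivatives, weak convergence and integration.

## 2. Proof of the theorem

### Step 0. Normalizing the potential

Suppose that $W'(b)\ge\mu^2b$ for some $b\ge s_0$. Then we *truncate*: we keep $W$ on $[0,b]$ and continue it by $W'(s)=sW'(b)/b$ for $s>b$. This preserves (H). Step 6 shows that the solution we find satisfies $u\le b$, so it solves the original problem.

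If there is no such $b$, then $W'(s)<\mu^2s$ for all $s\ge s_0$, and we leave $W$ unchanged. In both cases there is $M$ such that
$$W'(s)\le Ms,\qquad 0\le W(s)\le Ms^2\qquad(s\ge0).\tag{4}$$

Fix $c>0$ with $\frac12\mu^2+c<\frac12m^2$. For $C_0$ large,
$$W(s)\ge\big(\tfrac12\mu^2+c\big)s^2-C_0\min(s^3,s^6)\qquad(s\ge0).\tag{5}$$
Indeed, this holds near $0$ because $W(s)/s^2\to m^2/2$, and elsewhere the right side is negative once $C_0$ is large. We extend $W$ to an even $C^1$ function on $\mathbb R$.

### Step 1. A functional with negative infimum

Let $X$ be the vector space of triples $U=(u,p,A)\in H^1\times L^2\times\mathcal D^3$ such that $u$ is axisymmetric and $\ell u/r\in L^2$. Since $u\in L^3$, we have $Ku\in L^2$ and $up\in L^{6/5}$. Define $\phi\in\mathcal D$ by
$$-\Delta\phi=q\,up,\tag{6}$$
and set
$$E(U)=\frac12\int\Big(|\nabla u|^2+|Ku|^2+p^2+|\nabla\phi|^2+|\nabla A|^2\Big)+\int W(u),\qquad \sigma(U)=\int up .$$

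Choose an axisymmetric $w\in C_c^\infty(\{r>0\})$ with $0\le w\le s_0$ and
$$\gamma:=\int\big(\tfrac12\mu^2w^2-W(w)\big)>0 .$$
A smooth approximation of $s_0$ times the indicator function of a solid torus will do. For $L>0$ let $U_L=\big(w(\cdot/L),\,\mu w(\cdot/L),\,0\big)$. Its potential satisfies $\|\nabla\phi\|_2\le CqL^{5/2}$, so scaling gives
$$E(U_L)-\mu\sigma(U_L)\le L^3\Big(-\gamma+C_1\frac{(1+|\ell|)^2}{L^2}+C_1q^2L^2\Big),$$
where $C_1$ depends only on $w$ and $\mu$. Put $q_*=\gamma/(4C_1)$ and $L=(1+|\ell|)/\sqrt{q_*}$. For $0\le q\le q_*/(1+|\ell|)$, the bracket is at most $-\gamma/2$. Fix such $\ell$ and $q$ from now on.

Define
$$F(U)=E(U)-g(\sigma(U)),\qquad g(s)=\mu R\tanh(s/R).$$
Since $g(s)\to\mu s$ as $R\to\infty$, we can fix $R>0$ so large that $F(U_L)<0$. Both $g$ and $g''$ are bounded, and $0<g'\le\mu$. Since $E\ge0$,
$$-\infty<\inf_XF<0 .$$

### Step 2. A nonzero weak limit

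Let $U_n=(u_n,p_n,A_n)$ be a minimizing sequence with $F(U_n)<0$, and write $K_n,\phi_n,\sigma_n$ for the associated quantities. Changing the signs of $u_n$ and $p_n$ on $\{u_n<0\}$ does not change $F$, so we may assume $u_n\ge0$.

We have $E(U_n)<\mu R$. Hence $\nabla u_n$, $K_nu_n$, $p_n$, $\nabla\phi_n$ and $\nabla A_n$ are bounded in $L^2$. By (5) and the Sobolev inequality,
$$c\int u_n^2\le\int W(u_n)+C_0\int u_n^6\le C .$$
So $u_n$ is bounded in $H^1$, and $\sigma_n$ is bounded.

Next, $g(\sigma_n)\le\mu|\sigma_n|\le\frac12\int(p_n^2+\mu^2u_n^2)$. Together with (5), this gives
$$0>F(U_n)\ge\int\Big(\tfrac12|\nabla u_n|^2+cu_n^2-C_0u_n^3\Big).$$
Tile $\mathbb R^3$ by unit cubes. The last integrand has negative integral over at least one cube $Q_n$. By the Sobolev inequality on a unit cube, there is $c'>0$, independent of $n$, such that
$$c'\|u_n\|_{L^3(Q_n)}^2\le\int_{Q_n}\Big(\tfrac12|\nabla u_n|^2+cu_n^2\Big)<C_0\|u_n\|_{L^3(Q_n)}^3 .$$
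Thus $\|u_n\|_{L^3(Q_n)}>c'/C_0$.

The same bound holds on every rotation of $Q_n$ about the axis. The number of disjoint rotated copies of a unit cube tends to infinity with its distance from the axis. Since $\|u_n\|_3$ is bounded, the cubes $Q_n$ stay within a bounded distance of the axis. Translations in $x_3$ preserve $F$, so we may assume that all $Q_n$ lie in one ball.

Pass to a subsequence such that:

- $u_n\rightharpoonup u$ in $H^1$, $p_n\rightharpoonup p$ in $L^2$, and $(\phi_n,A_n)\rightharpoonup(\phi,A)$ in $\mathcal D^4$;
- $u_n$, $\phi_n$ and $A_n$ converge in $L^3_{\rm loc}$ and almost everywhere, by Rellich's theorem;
- $\sigma_n\to\sigma_\infty\in\mathbb R$.

Then $u$ is axisymmetric, nonnegative and nonzero, and (6) passes to the limit. Define
$$\omega=g'(\sigma_\infty)\in(0,\mu],\qquad \Omega=\omega-q\phi,\qquad K=\ell\nabla\theta-qA .$$
The sequence $K_nu_n$ is bounded in $L^2$ and converges almost everywhere, so $K_nu_n\rightharpoonup Ku$ in $L^2$. Also $\Omega_n:=g'(\sigma_n)-q\phi_n\to\Omega$ in $L^2_{\rm loc}$.

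### Step 3. The first variation

Fix $V=(v,z,B)\in X$ with bounded, compactly supported components. Along the line $U_n+tV$, each of the five fields squared in $E$ is a polynomial in $t$ of degree at most two, whose coefficients are bounded in $L^2$ uniformly in $n$. Likewise, $\sigma$ is a quadratic polynomial in $t$ with bounded coefficients. Since $g''$ is bounded, for $|t|\le1$ we have
$$F(U_n+tV)-F(U_n)=t\Lambda_n+\int\big(W(u_n+tv)-W(u_n)\big)+O(t^2),\tag{7}$$
uniformly in $n$, where
$$\Lambda_n=\int\Big(\nabla u_n\cdot\nabla v+K_nu_n\cdot(K_nv-qu_nB)+\nabla A_n:\nabla B+p_nz-\Omega_n(u_nz+p_nv)\Big).$$
Here we used (6): the derivative of $\frac12\int|\nabla\phi|^2$ at $t=0$ is $q\int\phi_n(u_nz+p_nv)$.

Each term of $\Lambda_n$ pairs a weakly convergent sequence with a strongly convergent one in $L^2(\operatorname{supp}V)$. In particular, $K_nv-Kv=q(A-A_n)v\to0$ in $L^2$. Hence $\Lambda_n\to\Lambda$, where $\Lambda$ is the same expression without the index $n$. The integral in (7) also converges, because $0\le W(s)\le Ms^2$ and $u_n\to u$ almost everywhere and in $L^2(\operatorname{supp}v)$.

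Since $(U_n)$ is minimizing, the left side of (7) has nonnegative lower limit. Therefore
$$t\Lambda+\int\big(W(u+tv)-W(u)\big)\ge-Ct^2\qquad(|t|\le1).$$
Divide by $t$ and let $t\to0$ from both sides. Dominated convergence gives
$$\Lambda+\int W'(u)v=0\qquad\text{whenever $u$ is bounded on }\{v\ne0\}.\tag{8}$$

### Step 4. The Maxwell equations

Taking $V=(0,z,0)$ in (8) gives $p=\Omega u$, so (6) becomes (2). The energy is finite, because $\nabla u$, $Ku$, $\Omega u$, $\nabla\phi$ and $\nabla A$ lie in $L^2$ and $W(u)\le Mu^2$.

Taking $V=(0,0,B)$ gives $-\Delta A=qKu^2$. Thus
$$(-\Delta+q^2u^2)\phi=q\omega u^2,\qquad(-\Delta+q^2u^2)A=q\ell u^2\nabla\theta .\tag{9}$$
The operator $-\Delta+q^2u^2$ is injective on $\mathcal D$. Indeed, if $f\in\mathcal D$ is in its kernel, then $u^2f\in L^{6/5}$, and testing with $f$ gives $\int(|\nabla f|^2+q^2u^2f^2)=0$. Since $\omega>0$ and $u\ne0$, it follows that $\phi=0$ exactly when $q=0$, and $A=0$ exactly when $q\ell=0$.

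Injectivity also gives the symmetry. Let $T$ be a rotation about the axis or a reflection in a plane containing it. Then $u(Tx)=u(x)$ and $\nabla\theta(Tx)=(\det T)\,T\nabla\theta(x)$. By uniqueness in (9),
$$\phi(Tx)=\phi(x),\qquad A(Tx)=(\det T)\,TA(x).$$
The rotations show that $\phi$ and the cylindrical components of $A$ are axisymmetric. A reflection then shows that the radial and vertical components of $A$ vanish. So $A=a(r,x_3)\nabla\theta$.

For every test function $\eta$ we now have $\int A\cdot\nabla\eta=\int ar^{-2}\partial_\theta\eta=0$. Hence $\operatorname{div}A=0$ and $\nabla\times(\nabla\times A)=-\Delta A$. This proves (3).

### Step 5. The matter equation

For $V=(v,0,0)$, identity (8) reads
$$\int\Big(\nabla u\cdot\nabla v+|K|^2uv-\Omega^2uv+W'(u)v\Big)=0 .\tag{10}$$
We extend it to all test functions by two applications of monotone convergence. Let $\eta\in C_c^\infty(\mathbb R^3)$ be axisymmetric and nonnegative. For integers $j,k\ge1$ set
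$$\chi_j=\min(1,jr),\qquad v_k=\eta\,(1-u/k)^+ .$$
The function $v=\chi_jv_k$ is admissible in (10). It is an axisymmetric, bounded, compactly supported $H^1$ function, it satisfies $0\le v/r\le j\eta$, and it vanishes where $u\ge k$.

First let $j\to\infty$. The set $\{r<1/j\}\cap\operatorname{supp}\eta$ has measure $O(j^{-2})$, so $\|\eta\nabla\chi_j\|_2\le C$. Therefore
$$\Big|\int v_k\nabla u\cdot\nabla\chi_j\Big|\le C\|\nabla u\|_{L^2(\{r<1/j\})}\to0 .$$
The functions $\nabla u\cdot\nabla v_k$, $\Omega^2uv_k$ and $W'(u)v_k$ are integrable. Monotone convergence in the remaining term shows that $|K|^2uv_k\in L^1$ and that (10) holds for $v=v_k$. Since $\eta\le v_1+\eta u$ and $Ku\in L^2$, we also get $|K|^2u\eta\in L^1$.

Now let $k\to\infty$. Then $v_k\uparrow\eta$ almost everywhere and $\nabla v_k\to\nabla\eta$ in $L^2$, so the first three terms of (10) converge to their finite values at $\eta$. By (4), monotone convergence applies to $(Mu-W'(u))v_k\ge0$. It shows that $W'(u)\eta\in L^1$ and that (10) holds for $v=\eta$.

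In particular, $|K|^2u$, $\Omega^2u$ and $W'(u)$ are locally integrable on $\mathbb R^3$. They are axisymmetric by Step 4. So the left side of (10) is unchanged when a test function is replaced by its average over rotations about the axis. Thus (10) holds for all nonnegative test functions, and by taking differences for all test functions. This proves (1).

### Step 6. Removing the truncation

Suppose that $W$ was truncated at $b$. Then $|W'(s)|\le Cs$ for $s\ge0$, and $W'(s)\ge\mu^2s$ for $s\ge b$.

We first show that $0\le\Omega\le\omega$. This is clear if $q=0$. If $q>0$, test (2) with
$$\zeta=\min(\phi,0)+(\phi-\omega/q)^+\in\mathcal D .$$
Since $\Omega\zeta\le0$, we get $\int|\nabla\zeta|^2=q\int\Omega u^2\zeta\le0$. Hence $\zeta=0$, which is the claim.

Equation (1) now gives $-\Delta u\le\mu^2u-W'(u)$ in distributions. The right side lies in $L^2$, so by density we may test with any nonnegative $H^1$ function. Testing with $(u-b)^+$ gives
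$$\int|\nabla(u-b)^+|^2\le\int\big(\mu^2u-W'(u)\big)(u-b)^+\le0 .$$
Hence $u\le b$. The truncation therefore changes neither the equations nor the energy of our solution, and the theorem is proved. ∎
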